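\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\qr}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vc}{V_{\textup{closed}}}
\renewcommand{\P}{\mathcal{P}}
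\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\begin{center}
\Large \textbf{Control of Conditional Processes without Convexity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In Lions' control problem for conditional processes, a diffusion is rewarded according to its law given that it has not left a domain. The open- and closed-loop values are known to agree if the data satisfy a convexity condition in the control, the boundary is regular, and the volatility is constant. We remove all three restrictions. The domain is any open set, the coefficients are merely measurable in time, state, and control, and the nondegenerate volatility may be controlled. In the conditional law, and with respect to total variation, we ask that the rewards are lower semicontinuous and that the drift has a modulus of continuity $\omega$ with $\int_0^1 r\,\omega(r)^{-2}\,\d r = \infty$. Counterexamples show that this integral condition is sharp, that neither semicontinuity nor nondegeneracy can be dropped, and that even Lipschitz dependence of the volatility on the law can destroy the equivalence.
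\end{abstract}

\section{Introduction}

This article concerns the control of conditional processes, a problem posed by Lions \cite{lions} and studied in feedback form by Achdou, Lauri\`ere \& Lions \cite{all}. Let $D \subset \R^d$ be a nonempty open set, $A$ a nonempty Borel subset of a Polish space, $T > 0$, and $\mu_0 \in \P(D)$. The state evolves on $[0,T]$ according to
\begin{equation} \label{eq:state}
\d X_t = b(t, X_t, \mu_t, \alpha_t)\,\d t + \sigma(t, X_t, \alpha_t)\,\d W_t, \qquad \mu_t = \L(X_t \mid \tau > t),
\end{equation}
where $X_0 \sim \mu_0$ and $\tau = \inf\{t \in [0,T] : X_t \notin D\}$, with $\inf\emptyset = \infty$. An \emph{admissible} or \emph{open-loop control} consists of a filtered probability space, a $d$-dimensional Brownian motion $W$, a progressively measurable $A$-valued process $\alpha$, and a solution $X$ of \eqref{eq:state} with $\pr(\tau > T) > 0$. We abbreviate it by $(\alpha, \mu)$. Its reward is
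\begin{equation} \label{eq:reward}
J(\alpha, \mu) = \int_0^T \ev\bigl[f(t, X_t, \mu_t, \alpha_t) \bigm| \tau > t\bigr]\,\d t + g(\mu_T).
\end{equation}
The control is \emph{closed-loop} if $\alpha_t = a(t, X_t)$ for a Borel map $a \colon [0,T] \times \R^d \to A$, called a \emph{feedback}. Let $V$ and $\Vc$ be the suprema of $J$ over open- and closed-loop controls. Clearly $\Vc \leq V$, and Lions asked whether equality holds.

We work with weak solutions because an SDE with measurable volatility need not have a strong one. Weak solutions need not be unique either, so the choice of solution is part of a closed-loop control. For constant $\sigma$, our results also hold in the strong formulation, see Corollary \ref{cor:strong}.

\subsection{Open- and Closed-Loop Values}

Carmona, Lauri\`ere \& Lions \cite{cll} answered the question for a model with soft killing. For hard killing, there are two independent results. Carmona \& Lacker \cite{cl} treat $b = a$ in a smooth bounded domain, with continuous costs that are convex in the control. Jettkant \cite[Theorem 2.4]{jettkant} allows a bounded drift that is Lipschitz in $\mu_t$ for the total variation norm. He assumes that $\sigma$ is constant, that $D$ is bounded and satisfies an exterior cone condition, that $b$ is continuous and $f$ upper semicontinuous in the control, and that the sets
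\begin{equation} \label{eq:convex}
\bigl\{(b(t,x,m,a), z) : a \in A,\ z \leq f(t,x,m,a)\bigr\}
\end{equation}
are closed and convex. More recently, Carmona, Tangpi \& Zhang \cite{ctz} obtained a maximum principle for a weak formulation with a convex action set and uncontrolled volatility.

Both proofs of the equivalence follow the route of Lacker \cite{lacker}. One averages the coefficients given the current state, applies the mimicking theorem of Brunick \& Shreve \cite{bs}, and uses convexity to represent the average by a single action. The last step already fails for $b = a$ and $A = \{-1,1\}$. In the absence of killing, Djete \cite{djete} approximates open-loop controls by feedbacks without convexity, for regular coefficients and uncontrolled volatility.

Our main result, Theorem \ref{thm:main}, gives $V = \Vc$ with no convexity, no condition on $D$, no continuity in $(t,x,a)$, and controlled volatility. It also shows that the conditional laws generated by any open-loop control are total variation limits of conditional laws generated by feedbacks. Theorem \ref{thm:convex} complements this in the convex case. It yields the full conclusion of \cite[Theorem 2.4]{jettkant} without the cone, continuity, and closedness assumptions.

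The natural approach is chattering \cite{ekn}, that is, switching rapidly in time between finitely many feedbacks. Two obstacles arise. First, martingale problems with measurable coefficients can have several solutions \cite{nadirashvili}, so the chattering processes might converge to the wrong one. We therefore chatter only on a compact set of almost full measure on which the Hessians of certain approximate value functions converge uniformly, and then repeat the procedure on what is left. Second, the resulting process might touch an irregular boundary earlier than intended. We prevent this by fixing in advance a feedback near $\partial D$ under which the process is killed quickly.

\subsection{Sharpness of the Hypotheses}

One might hope that convexity can simply be deleted from the statement $V = \Vc$ in \cite{jettkant}, where the rewards are only measurable in the law. This is false. Theorem \ref{thm:sharp} shows that, boundedness aside, none of the hypotheses of Theorem \ref{thm:main} can be omitted. It also identifies the exact regularity that the drift needs in the law. For instance, the modulus $Cr\log^p(1/r)$ guarantees $V = \Vc$ for every $C$ if and only if $p \leq 1/2$.

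\section{Equivalence of the Two Formulations} \label{sec:equivalence}

We give $\P(D)$ the Borel $\sigma$-algebra of the weak topology and write $\|m\| = \sup_{|\varphi| \leq 1} \int \varphi\,\d m$ for the total variation norm. A \emph{modulus} is a continuous nondecreasing function $\omega \colon [0,\infty) \to [0,\infty)$ that vanishes exactly at zero.

\begin{assumption} \label{ass:main}
The functions $b$, $\sigma$, $f$, $g$, with values in $\R^d$, $\R^{d \times d}$, $\R$, $\R$, are bounded and Borel measurable, and
\begin{enumerate}[label=(\roman*), noitemsep]
\item $|b(t,x,m,a) - b(t,x,m',a)| \leq \omega(\|m - m'\|)$ for a modulus $\omega$ with
\begin{equation} \label{eq:osgood}
\int_0^1 \frac{r}{\omega(r)^2}\,\d r = \infty;
\end{equation}
\item $\sigma\sigma^{\top}$ is uniformly positive definite;
\item $g$ and, for each $(t,x,a)$, the map $m \mapsto f(t,x,m,a)$ are lower semicontinuous with respect to $\|\cdot\|$.
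\end{enumerate}
\end{assumption}

Item (iii) is automatic in Lions' original problem, where $f$ does not depend on $m$ and $g(m)$ is the integral of a bounded function.

We first freeze the measure argument. Let $\beta$, $\sigma$, and $h$ be bounded Borel functions of $(t,x,a)$, with $h$ real-valued and $\sigma$ as in (ii), and let
\begin{equation} \label{eq:frozen}
\d X_t = \beta(t, X_t, \alpha_t)\,\d t + \sigma(t, X_t, \alpha_t)\,\d W_t.
\end{equation}
To stopping times $s \leq \zeta \leq T$ we attach the \emph{profile} $(\rho, \pi, H)$ of $X$ on $[s,\zeta]$, defined by
\begin{equation*}
\int F\rho\,\d t\,\d x = \ev\int_s^{\zeta} F(t, X_t)\,\d t, \qquad \pi = \L(\zeta, X_{\zeta}), \qquad H = \ev\int_s^{\zeta} h(t, X_t, \alpha_t)\,\d t
\end{equation*}
for bounded Borel $F$. The occupation density $\rho$ exists by Krylov's estimate, which is recalled as (E1) in Appendix \ref{app}.

A \emph{solution for the feedback $a$} on a random interval $[s,\zeta]$ is a solution of the martingale problem for \eqref{eq:frozen} with $\alpha_t = a(t,X_t)$, started at the random point $(s, X_s)$ and run until the stopping time $\zeta$. For every feedback and every law of $(s,X_s)$ there is a solution on $[s,T]$, by the argument of \cite[Section 2.6]{krylov80}. A process stopped at $\zeta$ can be continued by any solution with starting law $\L(\zeta, X_\zeta)$, by making the two conditionally independent given that point \cite[Section 6.1]{sv}. Since $\sigma$ is invertible, the result again has the form \eqref{eq:frozen}.

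The following proposition is the core of the article. It is proved in Section \ref{sec:purification}.

\begin{proposition} \label{prop:local}
Let $(\rho, \pi, H)$ be the profile of $X$ on $[s,\zeta]$. Suppose that $O \subset (0,T) \times \R^d$ is open, $\rho = 0$ a.e.\@ outside $O$, and $\pi(O) = 0$. Then for each $\epsilon > 0$ there are a feedback $a$ and a solution $X'$ for $a$ on a random interval $[s', \zeta'] \subset [0,T]$, with $\L(s', X'_{s'}) = \L(s, X_s)$, whose profile satisfies
\begin{equation*}
\|\rho' - \rho\|_{L^1} + \|\pi' - \pi\| + |H' - H| \leq \epsilon.
\end{equation*}
If $\alpha_t = a^*(t, X_t)$ whenever $X_t \in B$, for a feedback $a^*$ and a Borel set $B$, then we may take $a = a^*$ on $[0,T] \times B$.
\end{proposition}

The proposition does not say that $\zeta'$ is a first exit time, so a further argument is needed to handle killing. For a solution of \eqref{eq:frozen} on $[0,T]$ with $X_0 \sim \mu_0$, set $\theta = \tau \wedge T$, $\nu_t = \pr(X_t \in \cdot,\ \tau > t)$, and $H(X) = \ev\int_0^{\theta} h(t,X_t,\alpha_t)\,\d t$. For two such solutions, put
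\begin{equation*}
\mathsf{d}(X, X') = \int_0^T \|\nu_t - \nu'_t\|\,\d t + \|\nu_T - \nu'_T\| + |H(X) - H(X')|.
\end{equation*}
The first term is the $L^1$ distance between the occupation densities on $[0,\theta]$ and $[0,\theta']$.

\begin{proposition} \label{prop:killed}
Let $X$ solve \eqref{eq:frozen} with $X_0 \sim \mu_0$. For each $\epsilon > 0$ there is a solution $X'$ on $[0,T]$ for some feedback, with $X'_0 \sim \mu_0$ and $\mathsf{d}(X,X') \leq \epsilon$.
\end{proposition}

\begin{proof}
It suffices to obtain the bound $C\epsilon$, where $C$ denotes constants depending only on $T$ and $\sup|h|$. Let $D_k = \{x : |x| < k,\ \operatorname{dist}(x, D^c) > 1/k\}$, let $\tau_k$ be the exit time of $X$ from $D_k$, and set $\theta_k = \tau_k \wedge T$. Then $\theta_k \uparrow \theta$, and on $\{\tau > T\}$ we have $\tau_k > T$ for large $k$.

\textit{Step 1: A feedback near the boundary.} Choose $k$ with $\ev[\theta - \theta_k] + \pr(\tau_k \leq T < \tau) \leq \epsilon$. Apply Proposition \ref{prop:local} on $[\theta_k, \theta]$ with $O = (0,T) \times D$. This gives a feedback $a^*$ and a solution for $a^*$ ending at a time $\zeta^*$. Let $X^*$ follow $X$ up to $\theta_k$, then this solution up to $\zeta^*$, and then any solution for $a^*$.

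We have $\ev[\zeta^* - \theta_k] \leq 2\epsilon$, as this is the mass of the occupation density. The point $(\theta, X_\theta)$ never lies in $[0,T) \times D$, so $(\zeta^*, X^*_{\zeta^*})$ does so with probability at most $\epsilon$. Otherwise $\theta^* \leq \zeta^*$. Hence $\ev[\theta^* - \theta_k] \leq (2 + T)\epsilon$. Moreover,
\begin{equation*}
\pr(\tau^* > T) \leq \pr(X^*_{\zeta^*} \in D) \leq \pr(\tau > T) + \epsilon \leq \pr(\tau_k > T) + 2\epsilon.
\end{equation*}
The two processes agree on $[0,\theta_k]$, and both $\nu_T$ and $\nu^*_T$ dominate $\pr(X_T \in \cdot,\ \tau_k > T)$. It follows that $\mathsf{d}(X, X^*) \leq C\epsilon$. Replacing $X$ by $X^*$, we may thus assume that $\alpha_t = a^*(t, X_t)$ for $t \geq \theta_k$. In particular, this holds whenever $X_t \notin D_k$.

\textit{Step 2: A feedback in the interior.} For $n > k$, let $R_n$ be the event that $X$ visits $\bar{D}_k$ during $[\theta_n, \theta)$. On $\{\tau > T\}$ this interval is eventually empty, and on $\{\tau \leq T\}$ we have $X_\theta \notin \bar{D}_k$. So $\pr(R_n) \to 0$. Fix $n$ with $\pr(R_n) + \mu_0(D \setminus D_n) \leq \epsilon$. Apply Proposition \ref{prop:local} on $[0,\theta_n]$ with $O = (0,T) \times D_n$, $B = D_k^c$, and a tolerance $\epsilon' \leq \epsilon$. We obtain a feedback $a$, equal to $a^*$ off $D_k$, and a solution $X'$ on $[0,\zeta']$.

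Take $\varphi \in C_c^{\infty}(D)$ with $0 \leq \varphi \leq 1$ and $\varphi = 1$ on $D_n$. Since $\int_{O^c} \rho' \leq \epsilon'$, It\^o's formula gives
\begin{equation} \label{eq:no_touch}
\pr(\tau' > \zeta') \geq \ev\varphi(X'_{\tau' \wedge \zeta'}) \geq 1 - \epsilon - C_{\varphi}\epsilon' \geq 1 - 2\epsilon,
\end{equation}
provided we choose $\epsilon'$ small enough.

It remains to continue $X'$ beyond $\zeta'$. Let $P_z$ be the conditional law of $(X_t)_{t \geq \theta_n}$ given $(\theta_n, X_{\theta_n}) = z$. For $z$ outside a Borel set that is null for $\L(\theta_n, X_{\theta_n})$, this is a solution for $a^*$ started at $z$. It is therefore a solution for $a$ until it hits $\bar{D}_k$. We continue $X'$ according to $P_{(\zeta', X'_{\zeta'})}$ until it hits $\bar{D}_k$. Afterwards, or at once if $(\zeta', X'_{\zeta'})$ is exceptional, we use any solution for $a$.

Consider the piece of $X'$ from $\zeta'$ until it hits $\bar{D}_k \cup D^c$ or time $T$ is reached, and the corresponding piece of $X$ from $\theta_n$ on. Their laws differ by at most $\epsilon'$ in total variation, and both use the feedback $a^*$. Off $R_n$, the piece of $X$ ends at $\theta$, that is, in $D^c$ or at time $T$. Together with \eqref{eq:no_touch}, this shows that the piece of $X'$ ends at $\theta'$ with probability at least $1 - 4\epsilon$. Adding the contributions of the pieces to those of $[0,\theta_n]$ and $[0,\zeta']$ yields $\mathsf{d}(X, X') \leq C\epsilon$.
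\end{proof}

We now restore the dependence on the conditional law. The fixed point argument adapts the total variation estimates of Campi \& Fischer \cite{cf}, which are also used in \cite{jettkant}.

\begin{theorem} \label{thm:main}
Let Assumption \ref{ass:main} hold and let $D$ be any nonempty open set. For every admissible control $(\alpha, \mu)$ there are closed-loop controls $(\alpha^n, \mu^n)$ such that
\begin{equation*}
\int_0^T \|\mu^n_t - \mu_t\|\,\d t + \|\mu^n_T - \mu_T\| \to 0, \qquad \liminf_{n \to \infty} J(\alpha^n, \mu^n) \geq J(\alpha, \mu),
\end{equation*}
and whose probabilities of survival beyond $T$ converge to $\pr(\tau > T)$. In particular, $V = \Vc$.
\end{theorem}

\begin{proof}
Set $p_t = \pr(\tau > t) \geq p_T > 0$. For $\delta > 0$, let $f_{\delta}(t,x,a)$ be the infimum of $f(t,x,m,a)$ over $\|m - \mu_t\| \leq \delta$. By (iii), $f_\delta(t,x,a) \uparrow f(t,x,\mu_t,a)$ as $\delta \downarrow 0$. The function $f_\delta$ is universally measurable \cite[Proposition 7.47]{bertsekas}. We make it Borel by lowering it to $-\sup|f|$ on a null set of the measure $\ev\int_0^T \delta_{(t,X_t,\alpha_t)}\,\d t$.

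Fix $\delta$ and apply Proposition \ref{prop:killed} with $\beta(t,x,a) = b(t,x,\mu_t,a)$, $h = f_{\delta}/p_t$, and $\epsilon = 2^{-n}$. We get feedbacks $a^n$ and solutions $X^n$ under measures $\pr^n$ such that $\|\nu^n_t - \nu_t\| \to 0$ for a.e.\@ $t$ and for $t = T$. We may assume $\pr^n(\tau^n > T) \geq p_T/2$.

For a Borel flow $m \colon [0,T] \to \P(D)$, let $\qr^{n,m}$ be the Girsanov transform of $\pr^n$ under which $X^n$ has drift $b(t, X^n_t, m_t, a^n(t,X^n_t))$. The Girsanov kernels are uniformly bounded, so $\d\pr^n/\d\qr^{n,m}$ is bounded in $L^2(\qr^{n,m})$. By the Cauchy--Schwarz inequality, $\qr^{n,m}(\tau^n > T)$ is then bounded away from zero, uniformly in $n$ and $m$. Define $\Psi^n(m)_t = \qr^{n,m}(X^n_t \in \cdot \mid \tau^n > t)$. Pinsker's inequality gives
\begin{equation} \label{eq:pinsker}
\|\Psi^n(m)_t - \Psi^n(m')_t\|^2 \leq C\bigl\|(\qr^{n,m} - \qr^{n,m'})|_{\mathcal{F}_t}\bigr\|^2 \leq C'\int_0^t \omega(\|m_r - m'_r\|)^2\,\d r,
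\end{equation}
with constants independent of $n$. We shall use the following fact twice. If $\Delta \geq 0$ is bounded and measurable and
\begin{equation} \label{eq:bihari}
\Delta_t^2 \leq y_t := C'\int_0^t \omega(\Delta_r)^2\,\d r \quad \text{for a.e.\@ } t,
\end{equation}
then $y \equiv 0$. Indeed, $y' \leq C'\omega(\sqrt{y})^2$, and \eqref{eq:osgood} is Osgood's condition for this inequality.

First fix $n$ and consider the iterates $m^{i+1} = \Psi^n(m^i)$ with $m^0 = \mu$. By \eqref{eq:pinsker} and Fatou's lemma, $\Delta_t = \limsup_{i,j \to \infty}\|m^i_t - m^j_t\|$ satisfies \eqref{eq:bihari} for all $t$. So the iterates converge for every $t$, and by \eqref{eq:pinsker} their limit $\mu^n$ is a fixed point of $\Psi^n$. Under $\qr^n = \qr^{n,\mu^n}$, we have thus found a closed-loop control $(\alpha^n, \mu^n)$ with $\alpha^n_t = a^n(t, X^n_t)$.

Next, $\qr^{n,\mu} = \pr^n$, so $\|\Psi^n(\mu)_t - \mu_t\| \to 0$ for a.e.\@ $t$ and for $t = T$. For these $t$, the function $\Delta_t = \limsup_n \|\mu^n_t - \mu_t\|$ satisfies the inequality in \eqref{eq:bihari} and hence vanishes. By \eqref{eq:pinsker}, also $\|\qr^n - \pr^n\| \to 0$, so that $\qr^n(\tau^n > t) \to p_t$ for the same $t$. The set of times with $\|\mu^n_t - \mu_t\| > \delta$ has vanishing Lebesgue measure. Therefore the running reward of $(\alpha^n,\mu^n)$ is at least $H(X^n) - o(1)$, where $H(X^n)$ is computed under $\pr^n$. Using (iii) for $g$, we find
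\begin{equation*}
\liminf_{n \to \infty} J(\alpha^n, \mu^n) \geq \int_0^T \ev\bigl[f_{\delta}(t, X_t, \alpha_t) \bigm| \tau > t\bigr]\,\d t + g(\mu_T).
\end{equation*}
The right-hand side tends to $J(\alpha,\mu)$ as $\delta \downarrow 0$, and a diagonal sequence has all the stated properties.
\end{proof}

\begin{remark}
Since the survival probabilities converge, the equality of values persists if $c\log\pr(\tau > T)$ is added to $J$. This term is identified in \cite{jettkant} with the cost of reinsertion in Fleming--Viot dynamics.
\end{remark}

The next corollary specialises the theorem to the frameworks of \cite{jettkant} and \cite{cl}.

\begin{corollary} \label{cor:strong}
Let $\sigma$ be constant and invertible. In each of the following cases $V = \Vc$, and this remains true if both suprema are restricted to strong solutions on a given probability space.
\begin{enumerate}[label=(\alph*), noitemsep]
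\item Assumption \ref{ass:main} holds.
\item $A \subset \R^d$, $b = a$, $|f| \leq C(1 + |a|^2)$, $g$ is bounded, $f$ and $g$ are Borel and satisfy (iii), and controls are required to satisfy $\ev\int_0^T |\alpha_t|^2\,\d t < \infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Given a closed-loop control, freeze its flow $\mu$. By Veretennikov's theorem \cite{veretennikov}, the resulting SDE has a unique strong solution on the given space, and this solution has the same law. So the strong closed-loop value equals $\Vc$, and the strong open-loop value lies between $\Vc$ and $V$. (The continuity of $t \mapsto \mu_t$ required in \cite{jettkant} follows from Proposition A.2 there.)

(b) Fix $a_0 \in A$. Let $\alpha^n_t = \alpha_t$ if $|\alpha_t| \leq n$ and $\alpha^n_t = a_0$ otherwise. The stochastic exponential $Z^n$ of $\int \sigma^{-1}(\alpha^n - \alpha)\cdot\d W$ tends to one uniformly in probability. Let $\vartheta_n$ be the first time at which $|Z^n - 1| = 1/2$, capped at $T$. Under $Z^n_{\vartheta_n}\,\d\pr$, the process $X$ has drift $\alpha^n$ up to $\vartheta_n$, and we continue it with the constant action $a_0$. The densities are at most $3/2$ and tend to one, while $\pr(\vartheta_n < T) \to 0$. Hence the conditional laws converge in total variation, and by (iii) and Fatou's lemma the lower limit of the rewards is at least $J(\alpha,\mu)$. Now apply (a) with the action sets $\{a \in A : |a| \leq n\}$.
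\end{proof}

Under convexity, the flow can be matched exactly and no continuity is needed at all.

\begin{theorem} \label{thm:convex}
Let $D$ be any nonempty open set, $\sigma$ constant and invertible, and $b$, $f$, $g$ bounded and Borel. If the sets \eqref{eq:convex} are convex, then for every admissible control $(\alpha,\mu)$ there is a closed-loop control $(\tilde{\alpha}, \mu)$, with a strong solution, such that $J(\tilde{\alpha}, \mu) \geq J(\alpha,\mu)$.
\end{theorem}

\begin{proof}
In finite dimensions, the mean of a bounded random vector lies in the convex hull of its range, and not only in the closure of this hull. So the conditional mean $(\bar{b}, \bar{f})(t,x)$ of $(b,f)(t,X_t,\mu_t,\alpha_t)$ given $X_t = x$ and $\tau > t$ belongs to the set \eqref{eq:convex} with $m = \mu_t$. The Jankov--von Neumann theorem \cite[Proposition 7.49]{bertsekas} and a modification on a null set yield a feedback $a$ such that, $\nu_t(\d x)\,\d t$-a.e.,
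\begin{equation*}
\beta(t,x) := b(t,x,\mu_t,a(t,x)) = \bar{b}(t,x), \qquad f(t,x,\mu_t,a(t,x)) \geq \bar{f}(t,x).
\end{equation*}
Let $X'$ be the strong solution with drift $\beta$ and $X'_0 \sim \mu_0$. It suffices to prove $\nu'_r = \nu_r$ for $r \leq T$.

Fix $\varphi \in C_c^{\infty}(D)$ and set $u(t,x) = \ev_{t,x}[\varphi(X'_r)\one_{\tau' > r}]$. This is the limit of the solutions of the corresponding Dirichlet problems on smooth bounded sets exhausting $D$. By interior estimates, $u \in W^{1,2}_{q,\textup{loc}}([0,r] \times D)$ for all $q < \infty$, and $u$ solves the backward equation of $X'$.

Let $\qr$ be the Girsanov transform of $\pr$ under which $X$ has drift $\beta(t,X_t)$, with Brownian motion $W^{\qr}$. Then $M_t = u(t,X_t)\one_{\tau > t}$ is a bounded right-continuous $\qr$-martingale in the filtration of $(X_0, W^{\qr})$. It is therefore continuous, in particular at $\tau$. The It\^o--Krylov formula gives $M_t = M_0 + \int_0^{t \wedge \tau} \nabla u \cdot \sigma\,\d W^{\qr}$. Thus $(\int_0^{r \wedge \tau} |\nabla u|^2\,\d t)^{1/2}$ lies in $L^2(\qr) \subset L^1(\pr)$, and we may take expectations under $\pr$:
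\begin{equation*}
\int \varphi\,\d\nu_r = \ev u(0,X_0) + \ev\int_0^{r \wedge \tau} \bigl(b(t,X_t,\mu_t,\alpha_t) - \beta(t,X_t)\bigr)\cdot\nabla u(t,X_t)\,\d t.
\end{equation*}
The first term equals $\int \varphi\,\d\nu'_r$, and the second vanishes because $\beta = \bar{b}$.
\end{proof}

\section{Chattering with Measurable Coefficients} \label{sec:purification}

This section proves Proposition \ref{prop:local}. Fix $K \geq 1$ such that $(\beta, \sigma\sigma^{\top})$ takes values in the convex set $\mathcal{K}$ of pairs $(\beta, c)$ with $|\beta| \leq K$ and $K^{-1}I \leq c \leq KI$. Put $S = (-1,T) \times \R^d$. By an \emph{operator} we mean
\begin{equation*}
L = \partial_t + \beta\cdot\nabla + \tfrac{1}{2}c : \nabla^2 \qquad \text{with Borel } (\beta,c) \colon S \to \mathcal{K}.
\end{equation*}
It is \emph{smooth} if its coefficients are in $C_b^{\infty}$. We write $L^j \to L$ if the coefficients converge in $L^1$ on bounded sets, and $L^*$ for the formal adjoint. Two compactness results, Lemmas \ref{lem:densities} and \ref{lem:hessians}, are deferred to the appendix.

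\begin{proof}[Proof of Proposition \ref{prop:local}]
Write $\pi_0 = \L(s,X_s)$.

\textit{Step 1: Finitely many feedbacks.} Disintegrate $\ev\int_s^{\zeta} \delta_{(t,X_t,\alpha_t)}\,\d t$ as $\rho(t,x)\,q(t,x,\d a)\,\d t\,\d x$, and let $\Phi = (\beta, \sigma\sigma^{\top}, h)$. The mean $\int \Phi(t,x,a)\,q(t,x,\d a)$ lies in the convex hull of $\Phi(t,x,A)$. By the theorems of Carath\'eodory and Jankov--von Neumann, there are $N = N(d)$, feedbacks $a_1, \dots, a_N$, and a Borel map $\lambda$ into the simplex of $\R^N$ with
\begin{equation*}
\sum_{i=1}^N \lambda_i(t,x)\,\Phi(t,x,a_i(t,x)) = \int \Phi(t,x,a)\,q(t,x,\d a) \quad \text{a.e.\@ on } \{\rho > 0\}.
\end{equation*}
We may take $a_1 = \dots = a_N = a^*$ on $[0,T] \times B$, and $\lambda = e_1$ on $S \setminus O$. Let $(\beta_i, c_i, h_i) = \Phi(\cdot, a_i)$, extended by $(0,I,0)$ for $t < 0$. For any Borel map $\lambda'$ from $S$ into the simplex, put $(\beta^{\lambda'}, c^{\lambda'}, h^{\lambda'}) = \sum_i \lambda'_i(\beta_i, c_i, h_i)$ and let $L^{\lambda'}$ be the associated operator. Then $H = \int h^{\lambda}\rho$. We call $\lambda'$ \emph{pure} at points where it equals one of the unit vectors $e_i$.

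\textit{Step 2: Smooth models.} We represent $(\rho,\pi)$ as a limit of profiles of smooth diffusions with soft killing. The mollification is the one used in proofs of the superposition principle \cite{figalli}.

Restrict to the event $\{|X_s| < j\}$ and stop $X$ also when $|X|$ reaches $j$. This gives compactly supported $\hat{\pi}_0^j$, $\hat{\rho}^j \leq \rho$, and $\hat{\pi}^j$, which converge in total variation to $\pi_0$, $\rho$, and $\pi$. By It\^o's formula, $(\hat{L}^j)^*\hat{\rho}^j = \hat{\pi}^j - \hat{\pi}_0^j$ in distributions on $\R^{1+d}$. Here the coefficients $(\hat{\beta}^j, \hat{c}^j)$ of $\hat{L}^j$ are the corresponding conditional means of $(\beta,\sigma\sigma^\top)$, and we set $\hat{L}^j = L^{\lambda}$ where $\hat{\rho}^j = 0$. Since $(\hat{\beta}^j, \hat{c}^j)\hat{\rho}^j \to (\beta^{\lambda}, c^{\lambda})\rho$ in $L^1$, we have $\hat{L}^j \to L^{\lambda}$.

Choose smooth operators $\tilde{L}^j \to L^{\lambda}$. Let $\gamma^j$ be the bounded solution of $(\tilde{L}^j)^*\gamma^j = -j^{-1}e^{-|x|^2}$ with $\gamma^j(-1,\cdot) = 0$. It is smooth and positive on $S$, and $\|\gamma^j\|_{L^1} \to 0$. For a mollifier $\eta^j$ supported in $(-\epsilon_j, 0) \times B_{\epsilon_j}$, with $\epsilon_j < 1/j$, define
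\begin{align*}
\rho^j &= \hat{\rho}^j * \eta^j + \gamma^j, & \pi_0^j &= \hat{\pi}_0^j * \eta^j + j^{-1}e^{-|x|^2}, \\
c^j &= \frac{(\hat{c}^j\hat{\rho}^j) * \eta^j + \tilde{c}^j\gamma^j}{\rho^j}, & k^j &= \frac{\hat{\pi}^j * \eta^j}{\rho^j},
\end{align*}
and define $\beta^j$ like $c^j$. The operator $L^j$ with coefficients $(\beta^j, c^j)$ is smooth. As $\epsilon_j \to 0$ for fixed $j$, its coefficients tend a.e.\@ to a convex combination of those of $\hat{L}^j$ and $\tilde{L}^j$. So $L^j \to L^{\lambda}$ if the $\epsilon_j$ are small enough. The rate $k^j$ belongs to $C_c^{\infty}(S)$. Since $\pi(O) = 0$, it vanishes on any given compact subset of $O$ for large $j$.

From now on, $\pi_0^j$ and $k^j$ are fixed. For a smooth operator $L$, start the $L$-diffusion from the finite measure $\pi_0^j$, and stop it at rate $k^j$ and at time $T$ at the latest. Its occupation density $\rho^j[L]$ is the unique bounded solution $w$ of
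\begin{equation} \label{eq:fp}
L^*w = k^jw - \pi_0^j, \qquad w(-1,\cdot) = 0.
\end{equation}
Its endpoint has the distribution $\pi^j[L] = k^jw\,\d t\,\d x + \delta_T \otimes w(T,x)\,\d x$. By construction $\rho^j[L^j] = \rho^j$, so $\rho^j[L^j] \to \rho$ in $L^1$ and $\pi^j[L^j] \to \pi$ weakly.

In the spirit of the good solutions of \cite{cef}, call $(\lambda', \rho', \pi')$ \emph{attainable} if, along some subsequence of $j$, there are smooth operators $M^j \to L^{\lambda'}$ with $\rho^j[M^j] \to \rho'$ in $L^1(S)$ and $\pi^j[M^j] \to \pi'$ weakly. We have just seen that $(\lambda,\rho,\pi)$ is attainable. We record three properties.
\begin{enumerate}[label=(\alph*)]
\item The densities $\rho^j[L]$ are uniformly bounded in $L^{(d+1)/d}$ by (E1). They and the measures $\pi^j[L]$ are uniformly tight. Moreover, $|\int L\varphi\,\rho^j[L]| \leq C\sup|\varphi|$ for $\varphi \in C_c^{\infty}(\R^{1+d})$ by It\^o's formula. Attainable triples inherit these bounds.
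\item By a diagonal argument, attainability is preserved if $\lambda'$ converges a.e., $\rho'$ in $L^1$, and $\pi'$ in total variation.
\item Suppose $(\lambda',\rho',\pi')$ is attainable with $\lambda'$ pure everywhere, and set $a = a_i$ on $\{\lambda' = e_i\}$. Then $(\rho', \pi', \int h^{\lambda'}\rho')$ is the profile of a solution for $a$ with starting law $\pi_0$.
\end{enumerate}
To see (c), freeze the $M^j$-diffusion outside its lifetime and normalise its law, whose mass tends to one. The joint laws of starting time, final time, and path are tight. Any limit $(s',\zeta',X')$ has starting law $\pi_0$, occupation density $\rho'$, and final law $\pi'$. By the bound in (a), the coefficients can be replaced by fixed continuous ones at a uniformly small cost in the martingale problem. Hence the martingale property, in the filtration of $((t \vee s') \wedge \zeta', X'_t)$, passes to the limit.

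\textit{Step 3: One round of chattering.} Let $(\lambda,\rho,\pi)$ now be any attainable triple, with smooth operators $L^j \to L^\lambda$ as in the definition. Let $O' \subset O$ be bounded and open, and $\epsilon > 0$. We claim that there are a compact set $G \subset O'$ with $|O' \setminus G| \leq \epsilon$ and an attainable triple $(\lambda', \rho', \pi')$ such that $\lambda'$ is pure on $G$, $\lambda' = \lambda$ wherever $\lambda$ is pure, and
\begin{equation} \label{eq:round}
\|\rho' - \rho\|_{L^1} + \|\pi' - \pi\| + \Bigl|\int h^{\lambda'}\rho' - \int h^{\lambda}\rho\Bigr| \leq \epsilon.
\end{equation}

Take $(F_l)_{l \geq 1} \subset C_c^{\infty}(S)$ dense in $C_0(S)$. Let $u^j_l$ be the bounded smooth solution of
\begin{equation*}
L^ju^j_l - k^ju^j_l = -F_l, \qquad u^j_l(T,\cdot) = 0.
\end{equation*}
Then $|u^j_l| \leq (T+1)\sup|F_l|$. By Lemma \ref{lem:hessians}, we may pass to a subsequence along which $(\nabla u^j_l, \nabla^2u^j_l)$ converges a.e.\@ on $O$ for every $l$. Egorov's theorem gives a compact $G \subset O'$ with $|O' \setminus G| \leq \epsilon$ on which the convergence is uniform for every $l$. In particular, the functions
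\begin{equation*}
\psi_{i,l} = \lim_{j \to \infty}\bigl(\beta_i\cdot\nabla u^j_l + \tfrac{1}{2}c_i : \nabla^2u^j_l\bigr)
\end{equation*}
are bounded on $G$. Fix a compact neighbourhood $G' \subset O$ of $G$.

Set $\Lambda_i = \lambda_1 + \dots + \lambda_i$ and let $\{nt\}$ be the fractional part of $nt$. Define $\lambda^n = \lambda$ off $G$, and
\begin{equation*}
\lambda^n(t,x) = e_i \quad \text{if } (t,x) \in G \text{ and } \Lambda_{i-1}(t,x) \leq \{nt\} < \Lambda_i(t,x).
\end{equation*}
This does not change pure values. For any Borel $\Lambda \colon S \to [0,1]$, the indicators $\one_{\{nt\} < \Lambda}$ converge weakly$^*$ to $\Lambda$, as one sees by enclosing $\Lambda$ between simple functions. Thus $\lambda^n \to \lambda$ weakly$^*$. Applying the same fact to the maximum and minimum of $\Lambda$ and its translate gives, for bounded $E$,
\begin{equation*}
\lim_{n \to \infty}\int_E \bigl|\one_{\{nt\} < \Lambda(t,x+y)} - \one_{\{nt\} < \Lambda(t,x)}\bigr| = \int_E |\Lambda(t,x+y) - \Lambda(t,x)|.
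\end{equation*}
By continuity of translations in $L^1$, the sequence $(c^{\lambda^n})_n$ therefore satisfies condition \eqref{eq:translation} of Lemma \ref{lem:densities}.

Fix $n$. By mollifying and cutting off, choose smooth operators $L^{n,j}$ that equal $L^j$ off $G'$ and are close to $\bar{L}^{n,j} = \one_GL^{\lambda^n} + \one_{G^c}L^j$ in the following sense. Their coefficients differ by at most $1/j$ in $L^{d+1}$, and
\begin{equation} \label{eq:smoothing}
\|(L^{n,j} - \bar{L}^{n,j})u^j_l\|_{L^{d+1}} \leq 1/j \quad \text{for } l \leq j.
\end{equation}
Then $L^{n,j} \to L^{\lambda^n}$ as $j \to \infty$, and a convergent sequence satisfies \eqref{eq:translation}. By (a) and Lemma \ref{lem:densities}, a subsequence of $(\rho^j[L^{n,j}], \pi^j[L^{n,j}])$ converges. This defines an attainable triple $(\lambda^n, \rho_n, \pi_n)$.

Test \eqref{eq:fp} with $u^j_l$, once for $L^{n,j}$ and once for $L^j$, and subtract. The result is
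\begin{equation*}
\int F_l\bigl(\rho^j[L^{n,j}] - \rho^j[L^j]\bigr) = \int (L^{n,j} - L^j)u^j_l\ \rho^j[L^{n,j}].
\end{equation*}
By \eqref{eq:smoothing}, (a), and the uniform convergence on $G$, we may let $j \to \infty$ to find
\begin{equation} \label{eq:key}
\int F_l(\rho_n - \rho) = \sum_{i=1}^N \int_G (\lambda^n_i - \lambda_i)\,\psi_{i,l}\,\rho_n.
\end{equation}
Using (a) and Lemma \ref{lem:densities} again, $(\rho_n)_n$ is relatively compact in $L^1(S)$. The $\psi_{i,l}$ do not depend on $n$ and $\lambda^n \to \lambda$ weakly$^*$, so the right-hand side of \eqref{eq:key} tends to zero. Hence $\rho_n \to \rho$ in $L^1$, and consequently $\int h^{\lambda^n}\rho_n \to \int h^{\lambda}\rho$.

It remains to treat $\pi_n$. Choose $\chi \in C_c^{\infty}(O)$ with $0 \leq \chi \leq 1$ and $\chi = 1$ near $G'$. The smooth integrable function $w = \rho^j[L^{n,j}] - \rho^j[L^j]$ vanishes at $t = -1$ and solves $(L^j)^*w = k^jw$ off $G'$. There, Kato's inequality gives $(L^j)^*|w| \geq k^j|w|$. We test this with $1 - \chi$, which equals one at time $T$ and, for large $j$, on the support of $k^j$. This yields
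\begin{equation*}
\|\pi^j[L^{n,j}] - \pi^j[L^j]\| = \int |w(T,x)|\,\d x + \int k^j|w| \leq \int |L^j\chi|\,|w| \leq C_{\chi}\|w\|_{L^1}.
\end{equation*}
Letting $j \to \infty$, we get $\|\pi_n - \pi\| \leq C_{\chi}\|\rho_n - \rho\|_{L^1} \to 0$. So $(\lambda^n, \rho_n, \pi_n)$ satisfies \eqref{eq:round} for large $n$.

\textit{Step 4: Iteration.} Start from the triple of Steps 1 and 2 and apply Step 3 repeatedly. In round $l$, use $O' = O \cap \{|x| < l\}$ and the tolerance $2^{-l}\epsilon$. Almost every point of $O$ lies in one of the sets $G$, the weights are pure off $O$ from the start, and pure values never change. Hence the weights converge a.e.\@ to a map $\lambda'$ that we may take pure everywhere. By \eqref{eq:round}, the densities and final laws converge in norm, with total error at most $\epsilon$. Properties (b) and (c) complete the proof.
\end{proof}

\section{Counterexamples to the Equivalence}

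We now test the hypotheses of Theorem \ref{thm:main}. Parts (c) and (d) below use the mechanism of Pli\'s' counterexample \cite{plis} to relaxation for differential inclusions: a small but unavoidable error triggers an instability. The threshold \eqref{eq:osgood} also appears in Gripenberg's uniqueness criterion \cite{gripenberg} for Volterra equations with kernel $t^{-1/2}$.

\begin{theorem} \label{thm:sharp}
With $A = \{-1,1\}$, one can have $\Vc < V$ if Assumption \ref{ass:main} is weakened in any one of the following ways.
\begin{enumerate}[label=(\alph*), noitemsep]
\item Either $f$ or $g$ is upper instead of lower semicontinuous in $m$. For $f$, this happens with $D = (-1,1)$, $b = a$, and $\sigma = 1$.
\item The matrix $\sigma$ is constant but singular.
\item The drift has modulus $C\omega$ for some $C$, where $\omega$ is any prescribed concave modulus that violates \eqref{eq:osgood}.
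\item The volatility also depends on $m$ and is Lipschitz with respect to $\|\cdot\|$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Part (a) for $f$.} Let $\mu_0 = \frac{1}{2}(\delta_{-1/2} + \delta_{1/2})$, and let $\mu^*$ be the flow of the open-loop control $\alpha_t = \sgn(X_0)$. Set $f = \one_{\{m = \mu^*_t\}}$ and $g = 0$, so that $V = T$. For $t > 0$, the killed densities on the events $\{\alpha = \pm 1\}$ are positive in $D$ and tend to zero at $\pm 1$. So the density $m_t$ of $\mu^*_t$ has these properties too, and $\bar{a}(t,x) = \ev[\alpha_t \mid X_t = x, \tau > t]$ lies in $(-1,1)$.

Suppose the flow $\mu$ of a feedback $a$ agrees with $\mu^*$ on a set of times of positive measure. For $\varphi \in C_c^{\infty}(D)$ and a.e.\@ $t$,
\begin{equation*}
\frac{\d}{\d t}\int \varphi\,\d\mu_t = \int \bigl(a\varphi' + \tfrac{1}{2}\varphi'' + \kappa_t\varphi\bigr)\,\d\mu_t, \qquad \kappa_t = -\frac{\d}{\d t}\log\pr(\tau > t).
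\end{equation*}
The same holds for $\mu^*$ with $\bar{a}$ and $\kappa^*$. The derivatives agree a.e.\@ on the coincidence set. Using countably many $\varphi$, we find $t > 0$ with $((a - \bar{a})m_t)' = (\kappa_t - \kappa^*_t)m_t$ in $D$. Since $m_t$ vanishes at both endpoints, $\kappa_t = \kappa^*_t$, and then $a(t,\cdot) = \bar{a}(t,\cdot)$ a.e. This contradicts $|a| = 1$. Hence $\Vc = 0$.

\textit{A common setting for the other examples.} Let $D = \R^3$, $T = 1/2$, and $X_0 = (0,U,0)$ with $U$ uniform on $[0,2\pi]$. Let $\alpha$ be an independent fair sign and $\mu^*_t = \L(X_0 + \alpha te_1 + \sigma_0W_t)$. Here $\sigma_0 = \diag(1,1,0)$ in (b) and $\sigma_0 = I$ otherwise. The drift is
\begin{equation*}
b(t,x,m,a) = \bigl(a,\ v(t,x_2,m),\ \|m - \mu^*_t\|\bigr).
\end{equation*}
In all cases, $v = 0$ and $\sigma = \sigma_0$ when $m = \mu^*_t$, so $(\alpha,\mu^*)$ is admissible. Every closed-loop control satisfies
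\begin{equation} \label{eq:trigger}
z_t := \int_0^t \|\mu_r - \mu^*_r\|\,\d r > 0 \quad \text{for all } t > 0.
\end{equation}
Otherwise $\mu = \mu^*$ a.e.\@ on an initial interval. Under the open-loop control, $\ev[\alpha \mid X_t] = \tanh X^1_t$. Comparing the two Fokker--Planck equations thus gives $\partial_{x_1}((a - \tanh x_1)\mu^*_t) = 0$ for a.e.\@ $t$ in this interval. A finite signed measure that is invariant under translations in $x_1$ is zero, which contradicts $|a| = 1$.

\textit{Part (a) for $g$.} Take $v = 0$, $\sigma = I$, $f = 0$, and $g = \one_{\{m = \mu^*_T\}}$. Under a closed-loop control, $X^3_T$ has mean $z_T > 0$. So $\Vc \leq 0 < 1 = V$.

\textit{Part (b).} Take $v = 0$, $\sigma = \sigma_0$, $f = -\|m - \mu^*_t\|$, and $g = 0$. Under a closed-loop control $X^3_t = z_t > 0$, so $\mu_t$ and $\mu^*_t$ are mutually singular. Hence $\Vc \leq -2T < 0 = V$.

\textit{Parts (c) and (d).} Put $r_l = 2^{-l}$ for $l \geq 1$. Let $k_l = \lceil\min\{\omega(r_l)/r_l,\ l\}\rceil$ in (c) and $k_l = l$ in (d). By concavity and the failure of \eqref{eq:osgood},
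\begin{equation*}
k_l \leq k_{l+1} \leq 2k_l, \qquad k_l \leq l, \qquad \sum_l k_l^{-2} < \infty.
\end{equation*}
Define $y_l(m) = \int \cos(k_lx_2)\,\d m$ and
\begin{equation*}
\Delta(t,m) = \max\Bigl\{0,\ e^{t/2}\!\int \sin x_3\,\d m,\ \sup_{l \geq 1}\min\{y_l(m), 2r_l\}\Bigr\}.
\end{equation*}
This function is Lipschitz in $m$ and vanishes at $m = \mu^*_t$. We take $f = -\Delta$ and $g = 0$, so that $V = 0$. Let $\chi \colon \R \to [0,1]$ be Lipschitz, equal to one on $[1/2,2]$ and zero off $(1/4,4)$. Set $w_l = 64r_l\,\chi(\Delta/r_l)$ for $l \geq 12$ and $w_l = 0$ for $l < 12$. The coefficients are
\begin{align*}
&\text{(c)} \quad v = -\sum_l k_lw_l\sin(k_lx_2), \quad \sigma = I; \\
&\text{(d)} \quad v = 0, \quad \sigma = \diag(1,\varsigma,1), \quad \varsigma = \Bigl(1 - 2\sum_l w_l\cos(k_lx_2)\Bigr)^{1/2}.
\end{align*}
At most four $w_l$ are nonzero at any point, and $|w_l(t,m) - w_l(t,m')| \leq C\min\{r_l, \|m - m'\|\}$. Since $r_l^{-1}\omega(r_l)\min\{r_l, r\} \leq \omega(r)$, the drift in (c) has modulus $C\omega$. In (d), $|\varsigma^2 - 1| \leq 1/16$ and $\varsigma$ is Lipschitz in $m$.

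Fix a closed-loop control and evaluate $\Delta$, $y_l$, and $w_l$ along its flow. The second entry of the maximum equals $\sin z_t$, which is nondecreasing because $z_t \leq 1$. This entry and each $y_l$ are Lipschitz in time, and omitting the indices beyond $l$ changes $\Delta$ by at most $r_l$. So $t \mapsto \Delta_t$ has a modulus of continuity that does not depend on the control. Let $t_l$ be the first time at which $\Delta_t = r_l$. As $\Delta_0 = 0$, \eqref{eq:trigger} implies $t_l \to 0$.

Up to time $t_{l-1}$ we have $\sum_i k_iw_i \leq B_l := 64\sum_{i \geq l-2} i\,2^{-i}$. For an integer $k \neq 0$, the function $\ev e^{\mathrm{i}kX^2_t}$ starts from zero, and by It\^o's formula it decays at rate $k^2/2$ with a forcing of size at most $k^2B_l$. So it is bounded by $2B_l$ up to time $t_{l-1}$. Consequently, for $k \geq 1$, both $\ev[\sin(kX^2_t)\sin(k_iX^2_t)]$ and $\ev[\cos(kX^2_t)\cos(k_iX^2_t)]$ are at least $\frac{1}{2}\one_{k = k_i} - 2B_l$. Applying It\^o's formula once more, we obtain in both cases
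\begin{equation} \label{eq:modes}
\dot{y}_i \geq \frac{k_i^2}{2}\bigl(w_i - y_i - 4B_l^2\bigr) \quad \text{up to time } t_{l-1}, \text{ for all } i.
\end{equation}
Let $s_l = 1/(8k_l^2)$. Choose $l_0 \geq 12$ such that $\sum_{l > l_0} s_l \leq T/2$ and $4B_l^2 \leq r_l/8$ for $l \geq l_0$. We claim that $t_{l-1} \leq t_l + s_l$ whenever $l > l_0$ and $t_l + s_l \leq T$.

Suppose not, so that $\Delta < 2r_l$ on $[0, t_l + s_l]$. At time $t_l$, either $\sin z_{t_l} = r_l$, or $y_i \geq r_l$ for some $i \leq l+1$. In the second case $k_i \leq 2k_l$, and \eqref{eq:modes} gives $y_i \geq (e^{-1/4} - 1/8)r_l \geq r_l/2$ on $[t_l, t_l + s_l]$. In either case $\Delta \in [r_l/2, 2r_l]$ on this interval, so $w_l = 64r_l$ there. Integrating \eqref{eq:modes} with $i = l$ from time zero gives
\begin{equation*}
y_l(t_l + s_l) \geq 64(1 - e^{-1/16})r_l - r_l/8 > 2r_l.
\end{equation*}
This contradicts $\Delta < 2r_l$ and proves the claim.

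Summing over $l$ and using $t_l \to 0$, we get $t_{l_0} \leq T/2$ for every closed-loop control. By the uniform continuity noted above, $\int_0^T \Delta_t\,\d t$ is bounded below by a positive constant that does not depend on the control. Hence $\Vc < 0 = V$.
\end{proof}

\appendix

\section{Compactness for Operators with Measurable Coefficients} \label{app}

We keep the notation of Section \ref{sec:purification} and put $Q_r(z) = z + (-r^2,r^2) \times B_r$. We use the following known results, in which $C$ and $\gamma \in (0,1]$ depend only on $d$, $K$, and $T$.
\begin{enumerate}[label=(E\arabic*)]
\item An It\^o process with drift and diffusion matrix in $\mathcal{K}$ satisfies $\ev\int |F(t,X_t)|\,\d t \leq C\|F\|_{L^{d+1}(S)}$ \cite[Chapter 2]{krylov80}.
\item Let $q = 2d+2$. If $\beta = 0$ and $c$ depends only on $t$, then for $F \in L^q(S)$ the problem $Lv = F$, $v(T,\cdot) = 0$ has a unique solution in $W^{1,2}_q(S)$, and $\|v\|_{W^{1,2}_q} \leq C\|F\|_{L^q}$ \cite{krylov07}.
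\item If $u^j \in C^{1,2}$ and both $u^j$ and $L^ju^j$ are uniformly bounded on an open set, then $(u^j)$ is locally equicontinuous there \cite{ks}. Any locally uniform limit $u$ satisfies both Pucci extremal inequalities in the viscosity sense, with bounded right-hand side, and is therefore twice parabolically differentiable a.e.\@ (\cite{cks}, see also \cite{daniel, kw}). That is, for a.e.\@ $z$ there is a polynomial $P_z$ of parabolic degree at most two with $\sup_{Q_r(z)}|u - P_z| = o(r^2)$.
\item For $r \leq 1$ and $v \in C^{1,2}(\bar{Q}_{2r})$, the parabolic form \cite{krylov12} of Lin's estimate \cite{lin} holds:
\begin{equation*}
\Bigl(\fint_{Q_r}\bigl(|\nabla v| + |\nabla^2v|\bigr)^{\gamma}\Bigr)^{1/\gamma} \leq Cr^{-2}\sup_{Q_{2r}}|v| + C\Bigl(\fint_{Q_{2r}}|Lv|^{d+1}\Bigr)^{1/(d+1)}.
\end{equation*}
\end{enumerate}
Results (E3) and (E4) are sometimes stated without drift and without the gradient term. The versions above follow at unit scale by adding a bounded variable $y$. Indeed, for large $M$ the operator $\partial_t + \frac{1}{2}c : \nabla^2 + y\beta\cdot\nabla\partial_y + M\partial_y^2$ is uniformly parabolic and maps $yv$ to $yLv$, and the Hessian of $yv$ contains $\nabla v$.

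The first lemma is proved by freezing coefficients. It is close in spirit to the compactness argument of De Philippis \& Rindler \cite{dpr}. No regularity in time is required.

\begin{lemma} \label{lem:densities}
Let $L^n$ be operators such that, for all bounded $E \subset S$,
\begin{equation} \label{eq:translation}
\lim_{y \to 0}\limsup_{n \to \infty}\int_E |c^n(t,x+y) - c^n(t,x)|\,\d t\,\d x = 0.
\end{equation}
Let $(\rho^n)$ be bounded in $L^{(d+1)/d}(S)$, with $|\int L^n\varphi\,\rho^n| \leq C_0\sup|\varphi|$ for all $\varphi \in C_c^{\infty}(\R^{1+d})$. Then $(\rho^n)$ is relatively compact in $L^1(E)$ for all bounded $E \subset S$.
\end{lemma}

\begin{proof}
Let $E = (-1,T) \times [-R,R]^d$. It suffices to show that $\int F^n\rho^n \to 0$ whenever $|F^n| \leq 2\cdot\one_E$ and $F^n \to 0$ weakly$^*$. Indeed, along a subsequence with $\rho^n \rightharpoonup \rho$, we may then take for $F^n$ the function $\one_E\sgn(\rho^n - \rho)$ minus its weak$^*$ limit, and this gives $\int_E|\rho^n - \rho| \to 0$.

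Partition $[-R,R]^d$ into cubes $I_l$ of side $r$. Let $0 \leq \chi_l \leq 1$ be smooth, equal to one on $I_l$, and supported in the doubled cube $2I_l$. Let $\bar{c}^n_l(t)$ be the average of $c^n(t,\cdot)$ over $2I_l$. Use (E2) to solve
\begin{equation*}
\partial_tv^n_l + \tfrac{1}{2}\bar{c}^n_l(t) : \nabla^2v^n_l = F^n\one_{I_l}, \qquad v^n_l(T,\cdot) = 0.
\end{equation*}
Since $q > d+2$, the functions $v^n_l$ and $\nabla v^n_l$ are bounded in a H\"older norm. Along a subsequence, $v^n_l$ converges locally uniformly and $\bar{c}^n_l$ weakly$^*$. The limit solves the corresponding homogeneous equation, so it vanishes by (E2). Hence $v^n_l \to 0$ and $\nabla v^n_l \to 0$ locally uniformly on $\bar{S}$.

By approximation, $\varphi^n = \sum_l \chi_lv^n_l$ is a valid test function, so $\int L^n\varphi^n\,\rho^n \to 0$. On the other hand,
\begin{equation*}
L^n\varphi^n = F^n + R^n + o(1), \qquad R^n = \tfrac{1}{2}\sum_l \chi_l\,(c^n - \bar{c}^n_l) : \nabla^2v^n_l,
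\end{equation*}
where the term $o(1)$ tends to zero uniformly and is supported in a fixed bounded set. The doubled cubes have bounded overlap and $2/q = 1/(d+1)$. So H\"older's inequality gives
\begin{equation*}
\|R^n\|_{L^{d+1}}^q \leq C\Bigl(\sum_l \int_{(-1,T) \times 2I_l}|c^n - \bar{c}^n_l|^q\Bigr)\Bigl(\sum_l \|\nabla^2v^n_l\|_{L^q}^q\Bigr).
\end{equation*}
The second factor is at most $C|E|$ by (E2). The first is at most a constant times the average over $y \in [-2r,2r]^d$ of the integral in \eqref{eq:translation}, taken over a slightly larger set. Letting first $n \to \infty$ and then $r \to 0$ proves $\int F^n\rho^n \to 0$.
\end{proof}

\begin{lemma} \label{lem:hessians}
Let $L^j$ be smooth operators with $L^j \to L$, let $O \subset S$ be open, and let $F$ be bounded and continuous. Let $u^j \in C^{1,2}(S)$ be uniformly bounded, and suppose that on each compact subset of $O$ we have $L^ju^j = -F$ for large $j$. Then, along a subsequence, $(\nabla u^j, \nabla^2u^j)$ converges a.e.\@ on $O$ to a finite limit.
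\end{lemma}

\begin{proof}
By (E3), we may assume that $u^j \to u$ locally uniformly on $O$, and $u$ has an expansion $P_z$ at a.e.\@ $z$. Put $U(z) = (\nabla P_z(z), \nabla^2P_z)$. Fix $z$ at which $P_z$ exists and at which $U$ and the coefficients of $L$ are approximately continuous with respect to the cylinders $Q_r(z)$. Almost every $z \in O$ qualifies. With $v^j = u^j - P_z$ and $\kappa = F(z) + LP_z(z)$, we have
\begin{equation} \label{eq:blow_up}
\lim_{r \to 0}\limsup_{j \to \infty}\biggl[r^{-2}\sup_{Q_r(z)}|v^j| + \Bigl(\fint_{Q_r(z)}|L^jv^j + \kappa|^{d+1}\Bigr)^{1/(d+1)}\biggr] = 0.
\end{equation}
Run the $L^j$-diffusion from $z$ until it leaves $Q_r(z)$, which takes an expected time of at least $r^2/C$. It\^o's formula for $v^j$ and the rescaled estimate (E1) bound $|\kappa|$ by a constant times the bracket in \eqref{eq:blow_up}. Thus $\kappa = 0$.

Now (E4), \eqref{eq:blow_up}, and the approximate continuity of $U$ show that $w^j = |(\nabla u^j, \nabla^2u^j) - U| \wedge 1$ satisfies $\lim_{r \to 0}\limsup_j \fint_{Q_r(z)} w^j = 0$. By the Lebesgue differentiation theorem, every weak$^*$ limit point of $(w^j)$ vanishes a.e.\@ on $O$. As $w^j \geq 0$, it follows that $w^j \to 0$ in $L^1_{\textup{loc}}(O)$, and hence a.e.\@ along a subsequence.
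\end{proof}

\end{document}
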